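\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\F}{{\bf F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\fraks}{{\mathfrak s}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
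\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\ord}{ord}

\title[Counting singular K3 surfaces]{Counting singular K3 surfaces over number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shafarevich proved that only finitely many complex singular K3 surfaces can be defined over number fields of degree at most $d$. We prove unconditionally that their number is asymptotic to $C\cdot d^3$ for a constant $C>0$. To do so, we determine the least degree of a field of definition for almost all singular K3 surfaces. When the transcendental lattice is primitive of discriminant $\Delta$, this degree is almost always exactly $h(\Delta)/2^{19}$. The leading constant is an explicit Euler product if one counts only these surfaces, or if one requires the N\'eron--Severi group to be defined over the ground field.
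\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface which has a model over some number field $k\subset\CC$, and let $\delta(X)$ be the least degree of such a field. A guiding expectation in the arithmetic of K3 surfaces is that a bound on $\delta(X)$ leaves only finitely many possibilities for the discrete invariants of $X$.

\begin{conj}[Shafarevich \cite{Sha}]\label{conj:sha}
For each $d$, the lattices $\NS X$ with $\delta(X)\leq d$ fall into finitely many isomorphism classes.
\end{conj}

V\'arilly-Alvarado \cite[Conjecture 4.6]{VA} has made a parallel conjecture for Brauer groups. Orr and Skorobogatov \cite{OS} proved both for K3 surfaces of CM type. Both remain open in general, and we prove no new case of either. Our subject is the quantitative form of Conjecture~\ref{conj:sha} in the case that motivated it.

A K3 surface $X$ is \emph{singular} if $\NS X$ has rank $20$. Its transcendental lattice $T$ is then an oriented positive definite lattice with Gram matrix $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$. We call $\Delta=b^2-4ac$ the \emph{discriminant} and $m=\gcd(a,b,c)$ the \emph{content} of $X$, and we say that $X$ is \emph{primitive} if $m=1$. Shioda and Inose \cite{SI} showed that $X\mapsto T$ is a bijection on isomorphism classes and that $X$ is defined over a number field. Shafarevich \cite{Sha} showed that
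\[N(d):=\#\{\textrm{singular K3 surfaces $X$ with $\delta(X)\leq d$}\}/\cong\]
is finite.

\begin{question}\label{q:main}
What is $\delta(X)$ for a singular K3 surface $X$, and how does $N(d)$ grow?
\end{question}

Balestrieri, Johnson and Newton \cite{BJN} gave an explicit upper bound for $N(d)$. By Soundararajan's count of imaginary quadratic fields of bounded class number \cite{Sou}, their bound has order $d^5\log d$. Our main result answers the second half of Question~\ref{q:main}. Put
\[c_0:=\frac{\pi^2}{3}\prod_p\Bigl(1+\frac{p-1}{p^3}\Bigr),\qquad
c_1:=\frac{\pi^2}{3}\prod_p\Bigl(1+\frac{p-1}{p^3}+\frac{1}{p^3-p}\Bigr).\]

\begin{thm*}[Theorem \ref{thm:main}]
There is a constant $C\geq 2^{54}\cdot(7c_0+c_1)$ such that
\[N(d)\sim C\cdot d^3\qquad\textrm{as } d\to\infty.\]
\end{thm*}

The proof goes through an answer to the first half of Question~\ref{q:main} for all $X$ outside a set of density zero; see Theorem~\ref{thm:law}. For primitive surfaces this answer is very simple.

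\begin{thm*}[Theorem \ref{thm:prim}]
When primitive singular K3 surfaces are ordered by $|\Delta|$, a proportion tending to $1$ of them satisfy
\[\delta(X)=2^{-19}\cdot h(\Delta).\]
The number of primitive singular K3 surfaces with $\delta(X)\leq d$ is asymptotic to $2^{57}\cdot c_0\cdot d^3$.
\end{thm*}

The bound in \cite{BJN} is obtained by first counting surfaces which are defined over the ground field together with their N\'eron--Severi group. Let $\delta_{\NS}(X)$ be the least degree of a number field over which $X$ has a model with trivial Galois action on $\NS X$.

\begin{thm*}[Theorem \ref{thm:NS}]
The number of singular K3 surfaces with $\delta_{\NS}(X)\leq d$ is asymptotic to $\frac18\cdot(7c_0+c_1)\cdot d^3$.
\end{thm*}

\begin{remark}
We obtain $C$ as a limit and do not have a closed formula for it. We do not give error terms.
\end{remark}

Fields of definition of singular K3 surfaces were studied by Sch\"utt \cite{Sch07,Sch10}. He showed that $X$ has a model over the ring class field of discriminant $\Delta$, and that this field is contained in $k(\sqrt\Delta)$ whenever $X$ and generators of $\NS X$ are defined over $k$. Laface \cite{Laf} studied the field of moduli. For K3 surfaces with CM by a maximal order, Valloni \cite{Val2} constructed canonical models by combining the Torelli theorem with the main theorem of complex multiplication, and he determined $\delta(X)$ up to a bounded factor. Section~\ref{sec:models} follows his method, but allows non-maximal orders and ground fields not containing the CM field.

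Sch\"utt's results also determine $\delta(X)$ up to a bounded factor. Together with the class number estimates recalled in Section~\ref{sec:count}, they are enough for the order of magnitude $N(d)\asymp d^3$. For an asymptotic formula one has to know the bounded factor. It measures how far $X$ can be descended at the price of a non-trivial Galois action on $\NS X$.

We show in Section~\ref{sec:groups} that this factor is governed by finite groups of isometries of $\NS X$. Such a group distributes the large primes dividing $\Delta$ among its quadratic characters, and whether it exists depends on the Legendre symbols between those primes. In Section~\ref{sec:sums} we study these conditions by the method of Heath-Brown \cite{HB1,HB2} and of Fouvry and Kl\"uners \cite{FK}. With three or more factors the conditions can almost always be met. With two factors they form a linear system of R\'edei type, and we show that it is soluble with a limiting probability.

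\subsection{Notation and terminology}
Number fields are subfields of $\overline\Q\subset\CC$, and we regard singular K3 surfaces as surfaces over $\overline\Q$. We use the following notation:
\[\begin{array}{rl}
\Gamma_k & \textrm{is the group $\Gal(\overline\Q/k)$},\\
\calO_\Delta & \textrm{is the quadratic order of discriminant $\Delta$},\\
h(\Delta) & \textrm{is the class number of $\calO_\Delta$},\\
M(20) & \textrm{is the least common multiple of the orders of finite subgroups of $\GL_{20}(\Z)$},\\
\omega(n) & \textrm{is the number of distinct prime factors of $n$}.
\end{array}\]
All prime factors of $M(20)$ are at most $19$. For a lattice $L$ we write $L^\vee$ for the dual, $L_p=L\otimes\Z_p$ and $\widehat L=L\otimes\widehat\Z$. The lattice $U$ is the hyperbolic plane and $E_8$ is negative definite.

For a singular K3 surface $X$ we keep the symbols $T$, $\Delta$, $m$ and put
\[\Delta_0=\Delta/m^2,\qquad K=\Q(\sqrt\Delta),\qquad A=T^\vee/T=\textstyle\bigoplus_pA_p.\]
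The unimodularity of $\mathrm H^2(X,\Z)$ identifies $A$ with $(\NS X)^\vee/\NS X$, reversing the sign of the discriminant form. By Nikulin \cite[Theorem 1.14.2]{Nik}, if $L$ is an even lattice of signature $(1,19)$, then every isometry from the discriminant form of $L$ to that of $\NS X$ comes from an isometry $L\to\NS X$. In particular
\begin{equation}\label{eq:NS}
\NS X\cong U\perp E_8\perp E_8\perp T(-1).
\end{equation}
For the Torelli theorem and the Weyl group of a K3 surface we refer to \cite{Huy}.

\section{Models of singular K3 surfaces}\label{sec:models}

Let $X$ be a singular K3 surface. The lattice $T_p$ is isometric to $\calO_{\Delta_0}\otimes\Z_p$ with the form $mu\cdot\mathrm{Tr}(x\bar y)$, for some $u\in\Z_p^\times$. Hence $T_p^\vee=\Delta^{-1/2}T_p$, the group $\SO(T_p)$ consists of the elements of norm $1$ in $\calO_{\Delta_0}\otimes\Z_p$, and $x\mapsto\bar x$ is an isometry of determinant $-1$.

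Call an isometry of $\widehat T$ \emph{improper} if its determinant is $-1$ at every prime. Let $\Omega^+\subset\Aut(A)$ be the image of $\SO(\widehat T)$, and let $\Omega$ be the group generated by $\Omega^+$ and the images of the improper isometries. Then $\Omega^+$ is abelian, contains $-1$, and has index at most $2$ in $\Omega$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The kernel of $\SO(T_p)\to\Aut(A_p)$ is $\{\xi/\bar\xi\mid\xi\in(\calO_\Delta\otimes\Z_p)^\times\}$.
\item Some improper isometry acts trivially on $A$ if and only if $m=1$. In this case $\Omega$ is killed by $2$.
\item For $e\geq1$, the number of elements of $\Omega^+$ acting trivially on $eA$ is at most
\[B(e):=e\cdot\prod_{p\mid e}\Bigl(1+\frac1p\Bigr)\max\Bigl\{1,\frac4p\Bigr\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel consists of the elements $t=1+z\sqrt\Delta$ of norm $1$ with $z\in\calO_{\Delta_0}\otimes\Z_p$. It contains each $\xi/\bar\xi$, because $\xi-\bar\xi\in\Z_p\sqrt\Delta$. Conversely, $t\bar t=1$ gives $z-\bar z=z\bar z\sqrt\Delta$, so $z\in\calO_\Delta\otimes\Z_p$. If $p\nmid\Delta$, this ring is \'etale over $\Z_p$ and Hilbert's Theorem 90 for its units applies. If $p\mid\Delta$, choose $\vartheta$ in its maximal ideal with $\vartheta-\bar\vartheta=\sqrt\Delta$. Then $\xi=1-z\bar\vartheta=(\vartheta-t\bar\vartheta)/\sqrt\Delta$ is a unit and $t\bar\xi=\xi$.

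(2) An isometry of $T_p$ of determinant $-1$ is the reflection in a primitive vector $x$. It acts trivially on $A_p$ if and only if $x^2\in2\Z_p^\times$, and such a vector exists if and only if $p\nmid m$. Moreover, if $p\nmid m$, then every $t\in\SO(T_p)$ satisfies $t-t^{-1}\in\Z_p\sqrt\Delta$, so $t^2$ acts trivially on $A_p$.

(3) We work at one prime $p$, with $a=\ord_pe\geq1$ and $b=\ord_pm$. For $i\leq b$, an element of $\SO(T_p)$ is trivial on $p^iA_p$ if and only if it is trivial on the discriminant group of the rescaled lattice $T_p(p^{-i})$. By (1), the number of automorphisms of $A_p$ induced by such elements is at most
\[[(\calO_{\Delta/p^{2i}}\otimes\Z_p)^\times:(\calO_\Delta\otimes\Z_p)^\times]\leq p^i(1+1/p).\]
This suffices if $a\leq b$. If $a>b$, take $i=b$. The group $\SO(T_p)$ is the product of $\Z_p$ and a finite cyclic group, and its image in $\Aut(p^bA_p)$ is killed by $2$, by the proof of (2). This image therefore has order at most $4$, and the whole image in $\Aut(A_p)$ has order at most $4p^{a-1}(1+1/p)$.
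\end{proof}

Let $K^1$ and $\A^1$ be the groups of elements of norm $1$ in $K$ and in its ring of finite ad\`eles. Thus $K^1=\SO(T\otimes\Q)$ is the group of Hodge isometries of $T\otimes\Q$. We need the main theorem of complex multiplication, in which the Artin map is suitably normalised.

\begin{theorem}[Rizov \cite{Riz}; see also {\cite[Corollary 4.4]{MP}} and \cite{Val1}]\label{thm:CM}
Let $\sigma\in\Gamma_K$ and let $\xi$ be a finite id\`ele of $K$ with Artin symbol $\sigma|_{K^{\mathrm{ab}}}$. There is a Hodge isometry $T(X^\sigma)\otimes\Q\cong T\otimes\Q$ under which the canonical isomorphism $\widehat T\to\widehat{T(X^\sigma)}$ of \'etale cohomology with coefficients in $\widehat\Z(1)$ becomes multiplication by $\xi/\bar\xi$.
\end{theorem}

For the rest of this section and the next, assume that $\Delta_0<-4$. Then the only Hodge isometries of $T$ are $\pm1$, and they act differently on $A$. Let $\Gamma_X=\{\sigma\in\Gamma_\Q\mid X^\sigma\cong X\}$. Every $\sigma\in\Gamma_X$ lifts to a $\sigma$-semilinear automorphism of $X$, unique up to $\Aut X$. Letting it act on $A$, we obtain a continuous homomorphism
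\[\rho:\Gamma_X\to\Aut(A)/\{\pm1\}.\]

\begin{proposition}\label{prop:rho}
The image of $\rho$ is $\Omega/\{\pm1\}$. The index of $\ker\rho$ in $\Gamma_\Q$ is $h(\Delta)$ if $m=1$, and $2h(\Delta)$ if $m>1$.
\end{proposition}

\begin{proof}
By Hilbert's Theorem 90, the map $\sigma\mapsto t=\xi/\bar\xi$ is a surjection $\Gamma_K\to\A^1/K^1$. By Theorem~\ref{thm:CM}, $T(X^\sigma)$ is the lattice in $T\otimes\Q$ with completion $t\widehat T$. So $\sigma\in\Gamma_X$ if and only if $t\in K^1\cdot\SO(\widehat T)$, and in that case $\rho(\sigma)$ is induced by the second factor. It follows that $\rho(\Gamma_X\cap\Gamma_K)=\Omega^+/\{\pm1\}$. By Lemma~\ref{lem:local}(1), $\sigma\in\ker\rho$ if and only if $\xi$ lies in the product of $K^\times$, $\widehat\calO_\Delta^\times$ and the finite id\`eles of $\Q$. This product equals $K^\times\widehat\calO_\Delta^\times$, so $\Gamma_K\cap\ker\rho$ has index $h(\Delta)$ in $\Gamma_K$.

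Let $c$ denote complex conjugation. The transcendental lattice of $X^c$ is $T$ with the opposite orientation, so it is isomorphic to $r(T)$, where $r$ is a reflection of $T\otimes\Q$. Since $\widehat T$ has an improper isometry, $r(\widehat T)=t\widehat T$ for some $t\in\A^1$. Hence $X^c\cong X^\sigma$ for some $\sigma\in\Gamma_K$. This gives an element of $\Gamma_X\setminus\Gamma_K$ with a lift acting on $\widehat T$ by $\pm t^{-1}r$, which is improper. Thus $\rho(\Gamma_X\setminus\Gamma_K)$ is exactly the image of the set of improper isometries. Now apply Lemma~\ref{lem:local}(2).
\end{proof}

Let $\Orth^{\mathrm a}(\NS X)$ be the group of isometries preserving the ample cone. The group $\Orth(\NS X)$ is the product of $\{\pm1\}$ and the semidirect product of the Weyl group by $\Orth^{\mathrm a}(\NS X)$. The Weyl group acts trivially on $A$. So there is a retraction
\begin{equation}\label{eq:retract}
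\Orth(\NS X)\to\Orth^{\mathrm a}(\NS X)
\end{equation}
which preserves the action on $A$ up to sign. It preserves this action exactly on isometries fixing a vector of positive square.

\begin{proposition}\label{prop:descent}
The surface $X$ has a model over a number field $k$ if and only if $\Gamma_k\subset\Gamma_X$ and $\rho|_{\Gamma_k}$ lifts to a homomorphism $\varphi:\Gamma_k\to\Orth(\NS X)$ with open kernel. Moreover,
\[\delta_{\NS}(X)=[\Gamma_\Q:\ker\rho]=\begin{cases}h(\Delta)&\textrm{if } m=1,\\ 2h(\Delta)&\textrm{if } m>1.\end{cases}\]
\end{proposition}

\begin{proof}
The Galois action attached to a model provides such a lift. Conversely, let $\varphi$ be given. By \eqref{eq:retract} we may assume that it preserves the ample cone. For $\sigma\in\Gamma_k$, choose a $\sigma$-semilinear automorphism of $X$. Its action on $\NS X$ differs from $\varphi(\sigma)$ by an element of $\Orth^{\mathrm a}(\NS X)$ acting as $\pm1$ on $A$. This element extends by $\pm1$ on $T$ to a Hodge isometry of $\mathrm H^2(X,\Z)$, so it comes from an automorphism by the Torelli theorem. Hence there is a $\sigma$-semilinear automorphism $f_\sigma$ acting on $\NS X$ as $\varphi(\sigma)$.

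An automorphism which is trivial on $\NS X$ is trivial on $A$, hence on $T$, and so is the identity. Thus $f_\sigma$ is unique. It follows that $\sigma\mapsto f_\sigma$ is a homomorphism, and that on some open subgroup it is the descent datum of a model of $X$ over a larger number field. As $X$ is projective, Galois descent gives a model over $k$ whose Galois action on $\NS X$ is $\varphi$. The last assertion is the case of trivial $\varphi$, combined with Proposition~\ref{prop:rho}.
\end{proof}

\begin{remark}\label{rem:crude}
Without any assumption on $\Delta_0$, if $\Gamma_k$ acts trivially on $\NS X$, then Theorem~\ref{thm:CM} and Lemma~\ref{lem:local}(1) show that $kK$ contains the ring class field of $\calO_\Delta$. This is the result of Sch\"utt quoted in the introduction. Thus $h(\Delta)\leq\delta_{\NS}(X)\leq M(20)\cdot\delta(X)$ for every singular K3 surface.
\end{remark}

\section{Finite groups acting on the N\'eron--Severi lattice}\label{sec:groups}

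\begin{defn}
A finite subgroup $G\subset\Orth(\NS X)$ is \emph{admissible} if it fixes a vector of positive square and its image $\overline G$ in $\Aut(A)$ is contained in $\Omega$. Let $j(X)$ be the largest value of $\#\overline G$ for admissible $G$.
\end{defn}

When $G\to\overline G$ has a kernel, Proposition~\ref{prop:descent} leads to an embedding problem. The next lemma will allow us to ignore this possibility.

\begin{lemma}\label{lem:kernel}
Let $G\subset\Orth^{\mathrm a}(\NS X)$ be admissible. If $\#\overline G\geq2^{18}$, then $G$ acts faithfully on $A$.
\end{lemma}

\begin{proof}
Suppose that the kernel $H$ has order $e>1$. By the Torelli theorem, $H$ is a group of symplectic automorphisms of $X$. By results of Nikulin and Mukai (see \cite{Muk}), we have $e\leq960$ and the prime factors of $e$ are at most $7$. Furthermore, a non-trivial element of $H$ has at most $8$ fixed points, and has $6$ if its order is $3$.

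Let $c$ be the codimension of $(\NS X\otimes\Q)^H$ in $\NS X\otimes\Q$. The Lefschetz formula gives
\[c\geq24-\frac{24+8(e-1)}{e}=16-\frac{16}{e},\]
and $c=12$ if $e=3$. Let $V$ be the orthogonal complement of a $G$-invariant ample class in $(\NS X\otimes\Q)^H$. Its dimension $v=19-c$ is at most $11$ in all cases, at most $7$ if $e\geq3$, and at most $3$ if $e>16$.

Let $G^+\subset G$ be the preimage of $\Omega^+$. Since $G^+/H$ is abelian, the image of $G^+$ in $\GL(V)$ embeds in a product of cyclic groups of orders $l_i$ with $\sum\phi(l_i)\leq v$, where $\phi$ is Euler's function. As $l\leq6^{\phi(l)/2}$ for all $l$, this image has order at most $6^{v/2}$.

An element of $G^+$ which is trivial on $V$ fixes $\sum_{g\in H}gx$ for every $x\in(\NS X)^\vee$. This sum is congruent to $ex$ modulo $\NS X$, so the element is trivial on $eA$. Lemma~\ref{lem:local}(3) now gives
\[\#\overline G\leq2\cdot6^{v/2}\cdot B(e).\]
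Here $B(2)=6$, and $B(e)\leq8e$ in all cases. The right-hand side is therefore at most $2\cdot6^{11/2}\cdot6$, or $2\cdot6^{7/2}\cdot128$, or $2\cdot6^{3/2}\cdot7680$. Each of these is less than $2^{18}$.
\end{proof}

\begin{proposition}\label{prop:j}
We have $\delta(X)\geq\delta_{\NS}(X)/j(X)$. Equality holds if $j(X)\geq2^{18}$ and there is an admissible group $G$ with $\#\overline G=j(X)$ and $-1\notin\overline G$.
\end{proposition}

\begin{proof}
For a model over $k$, the image of $\Gamma_k$ in $\Orth(\NS X)$ is admissible by Proposition~\ref{prop:rho}. Hence
\[[k:\Q]\geq[\Gamma_\Q:\Gamma_k\cdot\ker\rho]=\delta_{\NS}(X)/\#\rho(\Gamma_k)\geq\delta_{\NS}(X)/j(X).\]
For the second statement we may assume, by \eqref{eq:retract}, that $G$ preserves the ample cone. By Lemma~\ref{lem:kernel}, $G$ then maps injectively to $\Omega/\{\pm1\}$. Define $k$ by $\Gamma_k=\rho^{-1}(G)$. It has degree $\delta_{\NS}(X)/j(X)$, and it is a field of definition by Proposition~\ref{prop:descent}.
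\end{proof}

To study $j(X)$, we sort singular K3 surfaces by their behaviour at small primes. Fix $y\geq19$, let $\Sigma$ be the set of primes up to $y$, and put
\[Q=4\prod_{p\in\Sigma}p,\qquad\Theta=\prod_{p\in\Sigma}\Z_p^\times/\Z_p^{\times2}=(\Z/Q\Z)^\times/\textrm{squares}.\]
Write $\Delta=-Dn$, where $D>0$ is composed of primes in $\Sigma$ and $n$ is coprime to $Q$. We consider only surfaces for which $n>1$ is squarefree; these satisfy $\Delta_0<-4$. Two of them lie in the same \emph{packet} if they have the same $D$, the same class of $n$ modulo $Q$, and isometric $T_p$ for all $p\in\Sigma$. The content $m$ is constant on a packet.

For $p\mid n$ write $T_p\cong\langle u,pu'\rangle$ with $u,u'\in\Z_p^\times$, and let $\varepsilon_p$ be the Legendre symbol of $u$. This is the Hasse invariant of $T\otimes\Q_p$. Within a packet $\calP$, the genus of $T$ is determined by $n$ and $\varepsilon=(\varepsilon_p)_{p\mid n}$. By the existence theorem for quadratic forms with given local invariants, every squarefree $n>1$ in the given class occurs, and the vectors $\varepsilon$ which occur with it are those whose product is a certain sign $\varepsilon_\calP$. By genus theory and the class number formula for orders \cite[\S3 and Theorem 7.24]{Cox}, the number of surfaces in $\calP$ with given $(n,\varepsilon)$ is
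\begin{equation}\label{eq:weight}
w_\calP\cdot h(\Delta)\cdot2^{1-\omega(n)},
\end{equation}
where $w_\calP>0$ depends only on $\calP$.

For a function $f$ of $(n,\varepsilon)$, let $\EE_xf$ be the result of averaging $f$ first over the $2^{\omega(n)-1}$ vectors $\varepsilon$ and then over the integers $n\leq x$ occurring in $\calP$. The terms \emph{density} and \emph{almost all} in $\calP$ refer to $\EE_x$ as $x\to\infty$.

For $p\mid n$, each of $\pm1\in\Aut(A_p)$ is induced by isometries of $T_p$ of either determinant. Therefore
\begin{equation}\label{eq:Omega}
\Omega=\Omega_\Sigma\times\prod_{p\mid n}\{\pm1\},
\end{equation}
where the group $\Omega_\Sigma$ of automorphisms of $A_\Sigma=\bigoplus_{p\in\Sigma}A_p$ depends only on $\calP$. By \eqref{eq:NS}, so does the lattice $(\NS X)_p$ for $p\in\Sigma$. The next definition records the part of an admissible group which does not involve $n$.

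\begin{defn}
A \emph{template of length $s\geq1$} for $\calP$ consists of:
\begin{itemize}
\item a finite group $G$ and characters $\chi_1=1,\chi_2,\dots,\chi_s:G\to\{\pm1\}$;
\item a rational quadratic space $W$ of dimension $20-s$ on which $G$ acts by isometries, and a $G$-stable lattice $W_\Z\subset W$ which is unimodular outside $\Sigma$;
\item for each $v\in\Sigma\cup\{\infty\}$, elements $c_{1,v},\dots,c_{s,v}\in\Q_v^\times$, giving a space
\[V_v=(W\otimes\Q_v)\perp\langle c_{1,v},\dots,c_{s,v}\rangle\]
in which $G$ acts on the $i$th line by $\chi_i$;
\item for each $p\in\Sigma$, a $G$-stable lattice $L_p\subset V_p$ isometric to $(\NS X)_p$, and an isometry between its discriminant form and that of $T_p(-1)$.
\end{itemize}
We require that $V_\infty$ have signature $(1,19)$, that $c_{1,\infty}>0$, and that $G$ act on $A_\Sigma$ through $\Omega_\Sigma$. The \emph{order} of the template is the order of the image of $G$ in $\Omega_\Sigma\times\{\pm1\}^s$. It is at most $M(20)$.
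\end{defn}

\begin{lemma}\label{lem:reflections}
Every packet has a template of length $20$ and order $2^{19}$.
\end{lemma}

\begin{proof}
For $p\in\Sigma$, choose $x_p\in T_p$ with $x_p^2\in2m\Z_p^\times$, and a non-zero vector $x_p'$ orthogonal to it. The reflection in $x_p$ preserves $T_p$, and so does its negative, the reflection in $x_p'$. In \eqref{eq:NS}, take two orthogonal vectors of squares $2$ and $-2$ in $U$, eight orthogonal roots in each copy of $E_8$, and finally $x_p$ and $x_p'$. Let $G=\{\pm1\}^{19}$ act by the reflections in all of these vectors but the first. Each element of $G$ acts on $A_p$ through an isometry of $T_p$ whose determinant is independent of $p\in\Sigma$. This is a template with $W=0$.
\end{proof}

A template determines squarefree integers $b_i$ composed of primes in $\Sigma$, such that $b_i$ has the sign of $c_{i,\infty}$ and $\ord_p(c_{i,p}/b_i)$ is even for $p\in\Sigma$. Let $\theta_i\in\Theta$ be the class of $(c_{i,p}/b_i)_{p\in\Sigma}$. We call $\fraks=(b_i,\theta_i)_{1\leq i\leq s}$ the \emph{system} of the template. There are only finitely many systems.

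A \emph{splitting} of $n$ for $\fraks$ is a factorisation $n=n_1\cdots n_s$ into positive integers such that $n_i$ has class $\theta_i$. It is \emph{proper} if every $n_i>1$. Its \emph{sign vector} has the component
\begin{equation}\label{eq:sign}
\leg{-Db_i\cdot n/n_i}{p}\qquad\textrm{at each prime } p\mid n_i.
\end{equation}
A \emph{solution} of $\fraks$ for $X\in\calP$ is a splitting of $n$ whose sign vector is $\varepsilon$.

\begin{proposition}\label{prop:template}
Consider a template for $\calP$ with system $\fraks$, and let $X\in\calP$.
\begin{enumerate}
\item The product $\theta_1\cdots\theta_s$ is the class of $n$, and the sign vector of every splitting of $n$ has product $\varepsilon_\calP$.
\item Suppose that $\fraks$ has a proper solution for $X$, or that $s=2$ and $\chi_2=1$. Then $X$ has an admissible group $G$ such that $-1\notin\overline G$ and $\#\overline G$ is the order of the template.
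\end{enumerate}
Conversely, an admissible group $G$ for $X\in\calP$ gives a template of order at least $\#\overline G$. If this template has $s=1$, or has $s=2$ and $\chi_2\neq1$, then its system has a solution for $X$.
\end{proposition}

\begin{proof}
For $v\in\Sigma\cup\{\infty\}$, the determinant of $V_v$ is $-Dn$ up to squares. So $b_1\cdots b_s\det W$ and $-D$ have the same sign, and the same valuation modulo $2$ at every prime. Their ratio is thus a square, and this gives the first assertion of (1).

Given a splitting, form the $G$-space $W\perp\langle b_1n_1,\dots,b_sn_s\rangle$. Its completion at each $v\in\Sigma\cup\{\infty\}$ is $G$-isometric to $V_v$. Let $L$ be the lattice in it which equals $L_p$ at $p\in\Sigma$, and equals $W_\Z\perp\langle b_1n_1,\dots,b_sn_s\rangle$ at all other primes. Then $L$ is even and $G$-stable, of signature $(1,19)$. Its discriminant form agrees with that of $T(-1)$ at the primes not dividing $n$. At $p\mid n_i$, the two forms agree if and only if $b_in_i/p$ and $-u'$ have the same Legendre symbol. Since $puu'$ is $Dn$ up to a square, this happens if and only if \eqref{eq:sign} equals $\varepsilon_p$.

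By Milgram's formula, the discriminant form of an even lattice determines its signature modulo $8$, and exchanging the two forms on $\Z/p\Z$ changes the result by $4$. As $L$ and $\NS X$ have the same signature, the sign vector differs from $\varepsilon$ at an even number of primes. This proves (1).

If the splitting is a solution, Nikulin's theorem gives an isometry $L\cong\NS X$ inducing the prescribed identification on $A_\Sigma$. For $p\mid n_i$ the group $G$ acts on $A_p$ by $\chi_i$. By \eqref{eq:Omega}, the image of $G$ in $\Orth(\NS X)$ is admissible. If the solution is proper, every $\chi_i$ occurs in $A$, so $\#\overline G$ is the order of the template. Also $-1\notin\overline G$, because $\chi_1=1$ occurs at an odd prime.

Now suppose that $s=2$ and $\chi_2=1$. For $p\notin\Sigma$, the lattice $(\NS X)_p$ has a unimodular summand of rank at least $19$, so it contains a copy of the unimodular lattice $(W_\Z)_p$ of rank $18$. Hence $W$ embeds in $\NS X\otimes\Q$ everywhere locally, and by the Hasse--Minkowski theorem $\NS X\otimes\Q\cong W\perp Y$ for some plane $Y$. Let $G$ act trivially on $Y$. By Witt's theorem, $W\perp Y$ contains a $G$-stable lattice $L$ which is a copy of $L_p$ at each $p\in\Sigma$, and which at every other prime is isometric to $(\NS X)_p$ and has $(W_\Z)_p$ as an orthogonal summand. Here $G$ acts trivially on the discriminant group at each $p\mid n$, and we conclude as before. This proves (2).

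For the converse, let $Y\subset\NS X\otimes\Q$ be the sum of the eigenspaces of the characters $G\to\{\pm1\}$. Put $W=Y^\perp$ and $W_\Z=W\cap\NS X$. Choose an orthogonal basis of $Y$ consisting of eigenvectors, the first being invariant and of positive square. A prime $p\notin\Sigma$ does not divide $\#G$, so $(\NS X)_p$ is the orthogonal sum of its intersections with $W\otimes\Q_p$ and with the eigenspaces. If $p\mid n$, then $G$ acts on $A_p\cong\Z/p\Z$ by a character with values $\pm1$. Thus $A_p$ comes from the eigenspace of that character, and all the other summands are unimodular. In particular $W_\Z$ is unimodular outside $\Sigma$, and we obtain a template of order at least $\#\overline G$.

In the two cases named in the statement, the eigenspaces are the lines spanned by the basis vectors. The square of the $i$th vector is then $b_in_i$ up to a rational square, where $n_i$ is the product of the primes $p\mid n$ at which $G$ acts by $\chi_i$. By the comparison of discriminant forms above, this splitting is a solution.
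\end{proof}

\section{Factorisations of the discriminant}\label{sec:sums}

In this section we fix a packet $\calP$ and find out how often a system has a solution. The following lemma is a form of Heath-Brown's method of linked variables \cite{HB1,HB2}; compare \cite{FK}. We include the proof because we need arbitrary congruence conditions and more than one linking pattern.

Let $I$ be a finite set and let $\Phi:I\times I\to\F_2$ vanish on the diagonal. Call $u,v\in I$ \emph{linked} if $\Phi(u,v)\neq\Phi(v,u)$, and call a subset of $I$ \emph{unlinked} if it contains no linked pair.

\begin{lemma}\label{lem:HB}
Let $M\geq2$ be an integer such that every unlinked subset of $I$ has at most $M$ elements. Let $S\subset I$, and fix $a_u\in(\Z/Q\Z)^\times$ for $u\in S$. Consider the tuples $(n_u)_{u\in S}$ of integers $n_u>1$ with $n_u\equiv a_u\pmod Q$, whose product $n$ is squarefree and at most $x$. Then
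\[\sum_{(n_u)}M^{-\omega(n)}\prod_{u\neq v}\leg{n_v}{n_u}^{\Phi(u,v)}=\gamma x+o(x)\]
for some constant $\gamma$, and $\gamma=0$ unless $S$ is unlinked of cardinality $M$.
\end{lemma}

\begin{proof}
Put $\ell=\log x$ and $\nu=\#S$. We use the standard bound $\sum_{n\leq x}z^{\omega(n)}\ll_zx\ell^{z-1}$ for $z>0$. It gives the result if $\nu<M$.

By quadratic reciprocity, the symbols attached to an unlinked pair contribute a constant sign. Suppose that $S$ is unlinked and $\nu=M$. We may drop the conditions $n_u>1$ at a cost of $o(x)$, and detect the congruences by Dirichlet characters $\psi_u$ modulo $Q$. This leaves sums of multiplicative functions, supported on squarefree integers, with value $M^{-1}\sum_u\psi_u(p)$ at $p$. These have mean values by the Selberg--Delange method \cite[Chapter II.5]{Ten}.

Now suppose that $S$ contains a linked pair. Cut the range of each variable into intervals $(N_u,N_u(1+\ell^{-a})]$, where $a=\nu^2+1$. There are $O(\ell^{(a+1)\nu})$ boxes. Those which cross the boundary $n=x$ contribute $o(x)$, by the Cauchy--Schwarz inequality. Put $Y=\exp(\ell^\eta)$ with $\eta=1/(2M\nu)$, and $Z=\ell^b$ with $b$ large. The boxes in which fewer than $M$ of the $N_u$ exceed $Y$ contribute in total
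\[\ll\sum_{q\leq(2Y)^\nu}\nu^{\omega(q)}\sum_{q'\leq x/q}(1-1/M)^{\omega(q')}\ll x\cdot\ell^{\eta\nu-1/M}=o(x).\]
It is enough to bound the sum over each remaining box by $x$ times a sufficiently large negative power of $\ell$.

If $N_u,N_v>Z$ for some linked pair, fix the other variables. A bilinear form in the Jacobi symbol, with bounded coefficients supported on odd squarefree integers of sizes $N_u$ and $N_v$, is $O(N_uN_v\min\{N_u,N_v\}^{-1/32})$ by \cite[Lemma 4]{HB1}. The box therefore contributes $O(xZ^{-1/32})$, which suffices.

Otherwise, the set of $u$ with $N_u>Y$ is unlinked, and so has exactly $M$ elements. It is not all of $S$ and cannot be enlarged to an unlinked set. Hence one of its elements $u$ is linked to some element of $S$. Fix all variables except $n_u$. Let $r$ be their product, and let $q$ be the product of those linked to $u$, so that $1<q\leq(2Z)^\nu$. It remains to prove that, for every $c>0$ and $Y\leq z\leq x$,
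\[\sum_{\substack{t\leq z\textrm{ squarefree},\ (t,r)=1\\ t\equiv a_u\ (\mathrm{mod}\ Q)}}M^{-\omega(t)}\leg tq\ll_cz\cdot\ell^{-c}.\]
Write $t=pt'$, where $p$ is the largest prime factor of $t$. The number of $t\leq z$ with $p\leq\exp(\ell^{\eta/2})$ is $O(z\exp(-\ell^{\eta/2}/2))$ by \cite[Chapter III.5]{Ten}. For the other terms, fix $t'$ and sum over $p$. Since $q>1$ is squarefree and coprime to $Q$, the Siegel--Walfisz theorem gives the bound $O(\ell^{-c-1}z/t')$. This also absorbs the $O(\ell)$ primes dividing $r$. Summing over $t'$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:three}
The system of a template of length $s\geq3$ has a proper solution for almost all $X\in\calP$.
\end{proposition}

\begin{proof}
Let $\calF(n)$ be the set of proper splittings of $n$. Almost every $n$ has at least $s$ prime factors in each class of $\Theta$. For such an $n$, set aside $s$ primes from each class and distribute the others arbitrarily among $n_1,\dots,n_s$. Then correct the class of each of $n_1,\dots,n_{s-1}$ with one of the primes set aside, and put the rest into $n_s$. By Proposition~\ref{prop:template}(1) the result is a proper splitting. Hence $\#\calF(n)\gg s^{\omega(n)}$ for almost all $n$.

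Write $\varepsilon^F$ for the sign vector of $F\in\calF(n)$. For $q\mid n$ put $R_q=\sum_F\prod_{p\mid q}\varepsilon_p^F$. Proposition~\ref{prop:template}(1) gives $R_1=|R_n|=\#\calF(n)$. By Parseval's identity and Chebyshev's inequality, the proportion of vectors $\varepsilon$ with no proper solution is at most
\[\frac1{2\cdot\#\calF(n)^2}\sum_{q\mid n,\ q\neq1,n}R_q^2.\]
It therefore suffices to show that
\begin{equation}\label{eq:variance}
\sum_{n\leq x}s^{-2\omega(n)}\sum_{q\mid n,\ q\neq1,n}R_q^2=o(x).
\end{equation}

Expand the square as a sum over pairs $(F,F')$. For $u=(i,i',\sigma)$ in $I=\{1,\dots,s\}^2\times\F_2$, let $n_u$ be the product of the primes which lie in the $i$th factor of $F$ and the $i'$th factor of $F'$, and which divide $q$ if $\sigma=1$ and $n/q$ if $\sigma=0$. Separate the terms according to the set $S=\{u\mid n_u>1\}$ and the classes of the $n_u$ modulo $Q$. By \eqref{eq:sign}, the left-hand side of \eqref{eq:variance} is then a finite linear combination of sums as in Lemma~\ref{lem:HB}, with $M=s^2$ and
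\[\Phi(u,v)=\sigma_u\cdot(1_{i_u\neq i_v}+1_{i'_u\neq i'_v}).\]
Since $q\neq1,n$, both values of $\sigma$ occur in $S$.

An unlinked set on which $\sigma$ is constant has at most $s^2$ elements. Consider one in which both values occur. It is a pair of non-empty sets $S_0,S_1$ of cells in an $s\times s$ grid, such that a cell of $S_0$ and a different cell of $S_1$ never share a row or a column. If $S_0$ and $S_1$ are disjoint, they cannot cover the grid. If they have $t\geq1$ cells in common, each of these is alone in its row and column, so $\#S_0+\#S_1\leq2t+(s-t)^2$. This is less than $s^2$ because $s\geq3$. Thus Lemma~\ref{lem:HB} applies, and every constant $\gamma$ which occurs is zero.
\end{proof}

For systems of length $2$ we need all the moments of the number of solutions. To bound their growth we use the following theorem. Let $r_4(F)$ be the $4$-rank of the narrow class group of a quadratic field $F$.

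\begin{theorem}[Fouvry--Kl\"uners \cite{FK}]\label{thm:FK}
Let $\mathcal N(k)$ be the number of subspaces of $\F_2^k$. For every $k\geq1$, the mean value of $2^{k\cdot r_4(F)}$ over real quadratic fields, ordered by discriminant, is $2^{-k}(\mathcal N(k+1)-\mathcal N(k))$. In particular, it is $O(2^{k^2/4})$.
\end{theorem}

\begin{proposition}\label{prop:two}
Let $\fraks_1,\dots,\fraks_r$ be systems of templates of length $2$. The set of $X\in\calP$ for which none of them has a solution has a density.
\end{proposition}

\begin{proof}
Let $R_t=R_t(n,\varepsilon)$ be the number of solutions of $\fraks_t$.

\medskip
\noindent\textbf{Step 1: the mixed moments converge.} As repetitions are allowed among the systems, it is enough to treat $\EE_x(R_1\cdots R_k)$. By Proposition~\ref{prop:template}(1), the average of $R_1\cdots R_k$ over $\varepsilon$ is $2^{1-\omega(n)}$ times the number of $k$-tuples of splittings with equal sign vectors. The indicator function of the equality of signs $e_1,\dots,e_k$ is $2^{1-k}\sum_\sigma\prod_te_t^{\sigma_t}$, where $\sigma$ runs over the vectors of even weight in $\F_2^k$. Insert this at each $p\mid n$, and label $p$ by $u=(i,\sigma)$, where $i\in\F_2^k$ records which factor contains $p$ in each splitting. Summing over $n$, we obtain a finite linear combination of sums as in Lemma~\ref{lem:HB}, with
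\[M=2^k,\qquad\Phi(u,v)=\sigma_u\cdot(i_u+i_v).\]
Two indices are linked exactly when the non-degenerate quadratic form $(i,\sigma)\mapsto i\cdot\sigma$ on $\F_2^{2k}$ is non-zero on their difference. An unlinked set, translated so as to contain $0$, therefore spans a totally singular subspace, and so has at most $2^k$ elements. Thus Lemma~\ref{lem:HB} applies, and the moment converges.

\medskip
\noindent\textbf{Step 2: the size of $R=R_t$.} Let $z_p\in\F_2$ be $1$ if $p\mid n_1$ and $0$ if $p\mid n_2$, and write $[a,p]\in\F_2$ for the Legendre symbol in additive notation. The sign \eqref{eq:sign} is
\[[-Db_2,p]+z_p\cdot[b_1b_2n/p,p]+\sum_{p'\mid n,\ p'\neq p}z_{p'}\cdot[p',p].\]
This is an affine function of $z$, and so are the classes of $n_1$ and $n_2$ in $\Theta$. Hence $R$ is $0$ or a power of $2$.

A solution of the homogeneous system corresponds to a positive divisor $a$ of $n$ which is trivial in $\Theta$ and for which the Hilbert symbol $(a,-b_1b_2n)_p$ is $1$ at every $p\mid n$. Such an $a$ is a norm from the field $F=\Q(\sqrt{-b_1b_2n})$, which is real because $b_1>0>b_2$. By R\'edei's criterion (see \cite{FK}), the discriminant of $F$ has exactly $2^{1+r_4(F)}$ positive squarefree divisors which are norms. So $R\leq2^{1+r_4(F)}$. The integers $n$ of the packet have positive density, and Theorem~\ref{thm:FK} gives
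\begin{equation}\label{eq:growth}
\lim_{x\to\infty}\EE_x(R^k)\leq\beta^k\cdot2^{k^2/4}\qquad(k\geq1),
\end{equation}
with $\beta$ depending only on $\calP$.

\medskip
\noindent\textbf{Step 3: from moments to densities.} For even $J$ put $P_J(R)=\prod_{i=0}^{J-1}(1-R/2^i)$. By Step 2, $P_J(R)=1_{R=0}$ unless $R\geq2^J$, and in that case $|P_J(R)|\leq2^{-J(J-1)/2}R^J$. By \eqref{eq:growth} with $k=3J/2$,
\begin{equation}\label{eq:approx}
\limsup_{x\to\infty}\bigl(\EE_x|P_J(R)-1_{R=0}|^{3/2}\bigr)^{2/3}\leq(2\beta)^J\cdot2^{-J^2/8},
\end{equation}
which tends to $0$ as $J\to\infty$.

We claim that $\EE_x(\Pi\cdot1_{R_1=0}\cdots1_{R_t=0})$ converges for every polynomial $\Pi$ in $R_1,\dots,R_r$ and every $t\leq r$. For $t=0$ this is Step 1. For $t\geq1$, replace the last indicator function by $P_J(R_t)$. The resulting average converges by induction. Since $\EE_x|\Pi|^3$ is bounded, H\"older's inequality and \eqref{eq:approx} show that the upper limit of the error tends to $0$ as $J\to\infty$. This proves the claim, and the proposition is the case $\Pi=1$, $t=r$.
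\end{proof}

\section{Asymptotic results for singular K3 surfaces}\label{sec:count}

We first combine Sections~\ref{sec:groups} and~\ref{sec:sums} to find the distribution of $\delta(X)$ in a packet.

\begin{theorem}\label{thm:law}
Let $\calP$ be a packet.
\begin{enumerate}
\item Almost all $X\in\calP$ satisfy $j(X)\geq2^{19}$ and $\delta(X)=\delta_{\NS}(X)/j(X)$.
\item For every integer $j$, the set of $X\in\calP$ with $j(X)=j$ has a density.
\item If the surfaces in $\calP$ are primitive, then almost all of them have $j(X)=2^{19}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j_0$ be the largest order of a template with $s\geq3$, or with $s=2$ and $\chi_2=1$. By Lemma~\ref{lem:reflections}, $j_0\geq2^{19}$. For each system $\fraks$ arising from a template of length $2$, let $j_\fraks$ be the largest order of such a template. We claim that, for almost all $X$,
\begin{equation}\label{eq:jmax}
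j(X)=\max\bigl(\{j_0\}\cup\{j_\fraks\mid\fraks\textrm{ has a solution for }X\}\bigr),
\end{equation}
and that this value is attained by an admissible group $G$ with $-1\notin\overline G$.

For a given $n$, only boundedly many vectors $\varepsilon$ admit a solution of a system of length $1$, or a solution of a system of length $2$ which is not proper. As $\omega(n)\to\infty$ for almost all $n$, we may discard these $X$. Then the converse part of Proposition~\ref{prop:template} shows that $j(X)$ is at most the right-hand side of \eqref{eq:jmax}. By Proposition~\ref{prop:template}(2) and Proposition~\ref{prop:three}, for almost all $X$ each number on the right-hand side is $\#\overline G$ for an admissible group with $-1\notin\overline G$. This proves the claim.

Now (1) follows from Proposition~\ref{prop:j}. By \eqref{eq:jmax} and Proposition~\ref{prop:two}, the set where $j(X)\leq j$ has a density for every $j$, which gives (2).

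For (3), let $X$ be primitive with $j(X)\geq2^{19}$, and take an admissible $G\subset\Orth^{\mathrm a}(\NS X)$ with $\#\overline G=j(X)$. By Lemmas~\ref{lem:kernel} and~\ref{lem:local}(2), $G$ is killed by $2$. It is therefore diagonalisable on $\NS X\otimes\Q$. As it fixes a non-zero vector, $\#G\leq2^{19}$.
\end{proof}

It remains to sum over the packets. For a discriminant $\Delta<-4$, not necessarily fundamental, we have
\[h(\Delta)=\pi^{-1}\sqrt{|\Delta|}\cdot L(\Delta),\qquad L(\Delta)=\prod_p\Bigl(1-\leg\Delta p\frac1p\Bigr)^{-1}.\]
Let $L_y(\Delta)$ be the same product over $p\leq y$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item For every real $k$, we have $\sum_{|\Delta|\leq x}L(\Delta)^k\ll_kx$.
\item For every $\epsilon>0$, the upper density of the set of $\Delta$ with $|\log(L(\Delta)/L_y(\Delta))|>\epsilon$ tends to $0$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
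For fundamental discriminants, (1) is contained in \cite[Theorem 2]{GS} and the remark which follows it there. Multiplying $\Delta$ by $f^2$ changes $L(\Delta)$ by a factor $f^{o(1)}$, so we may sum over $f$. By \cite[Proposition 2.2]{GS}, outside a set of density zero the discriminants $|\Delta|\leq x$ satisfy $L(\Delta)=(1+o(1))L_z(\Delta)$, where $z=(\log x)^3$. By the periodicity of the Kronecker symbol in $\Delta$, the mean square of $\sum_{y<p\leq z}(\frac\Delta p)\frac1p$ is $O(1/y)+o(1)$. This gives (2).
\end{proof}

As $\Delta$ varies over all discriminants, the symbols $(\frac\Delta p)$ are distributed like independent random variables $\chi_p$ which take the value $0$ with probability $1/p$, and each of $\pm1$ with probability $(p-1)/2p$. Put
\[\mathbf L=\prod_p(1-\chi_p/p)^{-1},\qquad\psi(m)=m\prod_{p\mid m}(1-\chi_p/p),\qquad\gamma_m=\frac{\pi^2}3\cdot\EE\bigl(\mathbf L^{-2}\psi(m)^{-3}\bigr).\]
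The expectations of $(1-\chi_p/p)^2$ and $(1-\chi_p/p)^{-1}$ are $1+(p-1)/p^3$ and $(p^2+p+1)/(p^2+p)$, respectively. It follows that
\begin{equation}\label{eq:constants}
\gamma_1=c_0,\qquad\sum_{m\geq1}\gamma_m=c_1.
\end{equation}

The next proposition extends the method of \cite{Sou} to weighted counts.

\begin{proposition}\label{prop:sum}
Let $r$ be a bounded non-negative function on the set of singular K3 surfaces. Suppose that in every packet there are finitely many values which $r$ takes on sets whose densities exist and add up to $1$. Then
\[C(r):=\lim_{d\to\infty}d^{-3}\cdot\#\{X\mid h(\Delta)\leq r(X)\cdot d\}\]
exists and depends only on these values and densities. If $r(X)=r_m$ depends only on the content $m$ of $X$, then $C(r)=\sum_m\gamma_m\cdot r_m^3$.
\end{proposition}

\begin{proof}
Let $\tau_\Delta$ be the number of divisors of the conductor of $\calO_\Delta$. There are at most $\tau_\Delta h(\Delta)$ surfaces of discriminant $\Delta$, and $\sum_{|\Delta|\leq x}\tau_\Delta^2\ll x$. Every surface that we count has $h(\Delta)\ll d$, so each $\Delta$ contributes $O(\tau_\Delta d)$.

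Let $B\geq1$. For $x\geq Bd^2$, Lemma~\ref{lem:L}(1) with $k=-8$ shows that only $O(x(d^2/x)^4)$ discriminants with $x<|\Delta|\leq2x$ contribute. By the Cauchy--Schwarz inequality their contribution is $O(d^5/x)$. Summing dyadically, we find that the range $|\Delta|>Bd^2$ contributes $O(d^3/B)$. In the range $|\Delta|\leq Bd^2$, the same inequality shows that a set of discriminants of upper density at most $\eta$ contributes $O(B\eta^{1/2}d^3)$ for large $d$.

Fix $\epsilon,\eta>0$. By Lemma~\ref{lem:L}(2) we can choose $y$, and then $D_0$, so that outside a set of upper density at most $\eta$ we have
\[D\leq D_0,\qquad n>1\textrm{ is squarefree},\qquad|\log(L(\Delta)/L_y(\Delta))|\leq\epsilon.\]
The first two conditions define a union of finitely many packets. On such a packet $\calP$, the function $L_y$ has a constant value $\lambda$, and the number of discriminants with $|\Delta|\leq x$ is asymptotic to $\kappa_\calP x$ for some $\kappa_\calP>0$. Let $\mathsf p(a)$ be the density of the set where $r=a$. If we replace $h(\Delta)$ by $\pi^{-1}\lambda\sqrt{|\Delta|}$, then \eqref{eq:weight} and partial summation show that the contribution of $\calP$ to the range $|\Delta|\leq Bd^2$ is
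\begin{equation}\label{eq:packetsum}
\frac{2\lambda}{3\pi}\cdot\kappa_\calP\cdot w_\calP\cdot\sum_a\mathsf p(a)\cdot\min\{(\pi a/\lambda)^2,B\}^{3/2}\cdot d^3+o(d^3).
\end{equation}
The true count differs from the sum of these expressions by a factor $1+O(\epsilon)$ and an additive error $O(d^3/B+B\eta^{1/2}d^3)$. The count itself is $O(d^3)$, by the case $B=1$ of the previous paragraph. Letting $\epsilon,\eta\to0$ and then $B\to\infty$ shows that the limit exists and depends only on the stated data.

Now suppose that $r(X)=r_m$. Since $m^2\mid\Delta$, the estimates above show that surfaces of large content contribute an arbitrarily small multiple of $d^3$. We may therefore treat each $m$ separately. For $\Delta_0<-4$ we have $h(m^2\Delta_0)=\psi(m)h(\Delta_0)$, where $\psi$ is formed with the symbols of $\Delta_0$. So we must sum $h(\Delta_0)$ over the discriminants with $h(\Delta_0)\leq r_md/\psi(m)$. These range over a set of integers of density $1/2$. Sorting them into residue classes and computing as in \eqref{eq:packetsum}, we obtain in the limit
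\[\frac12\cdot\EE\Bigl(\frac{2\mathbf L}{3\pi}\cdot\Bigl(\frac{\pi r_m}{\mathbf L\psi(m)}\Bigr)^3\Bigr)=\gamma_m\cdot r_m^3.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:NS}
The number of singular K3 surfaces $X$ with $\delta_{\NS}(X)\leq d$ is asymptotic to $\frac18\cdot(7c_0+c_1)\cdot d^3$.
\end{theorem}

\begin{proof}
The function $r=h(\Delta)/\delta_{\NS}(X)$ is bounded by Remark~\ref{rem:crude}. By Proposition~\ref{prop:descent}, it equals $1$ on packets with $m=1$ and $1/2$ on all other packets. Proposition~\ref{prop:sum} and \eqref{eq:constants} give $C(r)=c_0+(c_1-c_0)/8$.
\end{proof}

\begin{theorem}\label{thm:prim}
When primitive singular K3 surfaces are ordered by $|\Delta|$, a proportion tending to $1$ of them satisfy $\delta(X)=2^{-19}\cdot h(\Delta)$. The number of primitive singular K3 surfaces with $\delta(X)\leq d$ is asymptotic to $2^{57}\cdot c_0\cdot d^3$.
\end{theorem}

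\begin{proof}
By Theorem~\ref{thm:law} and Proposition~\ref{prop:descent}, the equality holds for almost all $X$ in every primitive packet. Finitely many packets account for all discriminants outside a set of arbitrarily small density. Hence the proportion $e(\Delta)$ of exceptions among the primitive surfaces of discriminant $\Delta$ has mean value $0$. By Lemma~\ref{lem:L}(1) and the Cauchy--Schwarz inequality,
\[\sum_{|\Delta|\leq x}e(\Delta)h(\Delta)=o(x^{3/2}),\qquad\textrm{whereas}\qquad\sum_{|\Delta|\leq x}h(\Delta)\gg x^{3/2}.\]
This proves the first statement. For the second, apply Proposition~\ref{prop:sum} to the function $r$ which equals $h(\Delta)/\delta(X)$ on primitive surfaces and $0$ on the others. We obtain $C(r)=(2^{19})^3\cdot\gamma_1$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $C\geq2^{54}\cdot(7c_0+c_1)$ such that the number of $\CC$-isomorphism classes of singular K3 surfaces with a model over a number field of degree at most $d$ is asymptotic to $C\cdot d^3$.
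\end{theorem}

\begin{proof}
Let $r=h(\Delta)/\delta(X)$. This function is bounded by Remark~\ref{rem:crude}. By Theorem~\ref{thm:law}(1) and Proposition~\ref{prop:descent}, for almost all $X$ in any packet it equals $j(X)$ if $m=1$, and $j(X)/2$ if $m>1$. Since $j(X)\leq M(20)$, Theorem~\ref{thm:law}(2) shows that $r$ satisfies the hypothesis of Proposition~\ref{prop:sum}. Thus $N(d)/d^3$ converges to $C=C(r)$.

Finally, $r\geq2^{19}\cdot h(\Delta)/\delta_{\NS}(X)$ for almost all $X$ in every packet. By \eqref{eq:packetsum} and Theorem~\ref{thm:NS}, it follows that $C\geq2^{57}\cdot(7c_0+c_1)/8$.
\end{proof}

\end{document}
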